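\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}
\newtheorem{Definition}{Definition}

\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\RFB}{R_{\textnormal{FB}}}
\newcommand{\CFB}{\set{C}_{\textnormal{FB}}(\RFB)}
\newcommand{\CNo}{\set{C}_{\textnormal{NoFB}}}
\newcommand{\CEnh}{\set{C}_{\textnormal{Enh}}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bE}{\mathbf{E}}

\begin{document}
\title{Relaying a Few Raw Outputs Increases the Capacity of Strictly
Less-Noisy Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Wu and Wigger's theorem that feedback of any
positive rate from the weaker receiver enlarges the capacity region of
strictly less-noisy broadcast channels. The weaker receiver returns a short
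initial segment of its outputs, uncompressed, and this segment selects the
superposition codebook for the rest of the transmission. Neither block-Markov
coding nor Wyner--Ziv compression is needed.
\end{abstract}

\section{Introduction}
We revisit the question of when feedback helps on a discrete memoryless
broadcast channel (DMBC). It never helps on a physically degraded DMBC
\cite{elgamal78}. Channels on which it does help, and general feedback
schemes, can be found in \cite{dueck,kramer,shayevitz,venkat}. For Gaussian
channels see \cite{ozarow,ravi}.

Wu and Wigger \cite[Theorem~3]{ww13} showed that on \emph{strictly
less-noisy} DMBCs an arbitrarily small feedback rate is enough. They first
establish a single-letter achievable region, by means of block-Markov coding,
Wyner--Ziv compression, sliding-window decoding, queues that carry
compression bits between time-sharing phases, and Fourier--Motzkin
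elimination. They then evaluate the region at a suitable distribution. The
journal version \cite{ww16} covers more channels. Its schemes, including the
simple one in \cite[Section~V]{ww16}, are again block-Markov schemes with
Wyner--Ziv compression.

In this paper we prove the theorem with none of these tools. For a small
fraction of the time, the transmitter uses an \emph{arbitrary} good code for
the channel in which the stronger receiver sees both outputs. The weaker
receiver feeds back what it has seen, and this string chooses one of many
independent superposition codebooks for the remaining time. The weaker
receiver knows the choice. The stronger receiver has enough spare rate to
identify it, and so learns the outputs that it was missing. Because the first
phase is short, nothing has to be compressed. Because nothing is compressed,
the first code never has to be analyzed.

Two ideas in this argument are taken from \cite{ww13}: that the weaker
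receiver's feedback rides for free in the cloud center of a superposition
code \cite{cover,bergmans}, and that an enhanced-channel rate pair should be
mixed in with small weight. The first is an instance of broadcasting with
receiver side information \cite{tuncel,kramershamai}, as Bracher and Wigger
\cite{bracher} made explicit. We also claim no novelty for using two phases;
compare their feedback code for the semideterministic channel
\cite[Section~4]{bracher}. Our contribution is to show that raw outputs, a
black-box code, and a single superposition block give the whole theorem.

Our notation is as follows. Logarithms are binary, $[K]:=\{1,\ldots,K\}$, and
$a^n:=(a_1,\ldots,a_n)$. Rate pairs are written in bold. The boundary and
interior of a planar set are $\textnormal{bd}(\cdot)$ and
$\textnormal{int}(\cdot)$.

\section{Channel Model}\label{sec:model}
We adopt the model of \cite{ww13}. The channel $P_{Y_1Y_2|X}$ is memoryless
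and has finite alphabets $\set{X},\set{Y}_1,\set{Y}_2$. Over $N$ channel uses,
independent uniform messages $M_1\in\set{M}_1$ and $M_2\in\set{M}_2$ are sent
to Receivers~1 and~2. After use $t$, Receiver~1 returns over a noiseless link
a symbol $V_t\in\set{V}_t$ computed from its first $t$ outputs. The alphabets
$\set{V}_t$ are part of the code and must obey
\begin{equation}\label{eq:fb}
\prod_{t=1}^N|\set{V}_t|\le 2^{N\RFB}.
\end{equation}
The input $X_t$ is a function of $(M_1,M_2,V^{t-1})$, and Receiver~$i$
estimates $M_i$ from its own $N$ outputs. An error occurs if either estimate
is wrong.

The capacity region $\CFB$ is the closure of the set of nonnegative pairs
$(R_1,R_2)$ for which codes with $|\set{M}_i|=\lfloor2^{NR_i}\rfloor$ have
vanishing error probability. Equivalently, $(R_1,R_2)\in\CFB$ if and only if
there are codes, one for each large $N$, with vanishing error probability and
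\begin{equation}\label{eq:rates}
\tfrac1N\log|\set{M}_i|\to R_i,\qquad i\in\{1,2\}.
\end{equation}
(For ``only if'' take a diagonal sequence of codes. For ``if'' discard
surplus messages at random, which preserves the mean error probability.)

We write $\CNo$ for the region with $\RFB=0$. The \emph{enhanced} channel is
the one in which Receiver~2 observes $(Y_1,Y_2)$, and $\CEnh$ is its capacity
region without feedback. Finally, $C_i:=\max_{P_X}I(X;Y_i)$.

\begin{Definition}[\cite{kornermarton,ww13}]\label{def}
The DMBC is \emph{less-noisy} if $I(U;Y_2)\ge I(U;Y_1)$ under every law
$P_{UX}P_{Y_1Y_2|X}$. It is \emph{strictly less-noisy} if, in addition,
equality occurs only when $I(U;Y_1)=0$.
\end{Definition}

The only broadcast coding theorem that we quote is the classical one of
K\"orner and Marton \cite{kornermarton}; see also \cite[Section~5.6]{book}.
For a less-noisy DMBC, a nonnegative pair $(R_1,R_2)$ lies in $\CNo$ exactly
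when
\begin{equation}\label{eq:KM}
R_1\le I(U;Y_1),\qquad R_2\le I(X;Y_2|U)
\end{equation}
for some law $P_{UX}P_{Y_1Y_2|X}$ with $U$ finite-valued. We need no formula
for $\CEnh$.

\section{Main Results}\label{sec:results}
Our scheme shows that the feedback capacity region contains a copy of $\CEnh$
shrunk toward any no-feedback pair with $R_1>0$.

\begin{Theorem}\label{thm:shrink}
Let the DMBC be strictly less-noisy and let $\RFB>0$. For every
$\bR=(R_1,R_2)\in\CNo$ with $R_1>0$ there is a $\gamma\in(0,1)$ such that
\begin{equation}\label{eq:shrink}
(1-\gamma)\bR+\gamma\bE\in\CFB\quad\text{for all }\bE\in\CEnh.
\end{equation}
\end{Theorem}
\begin{proof}
See Section~\ref{sec:scheme}.
\end{proof}

The theorem of Wu and Wigger follows by plane geometry.

\begin{Theorem}[{\cite[Theorem~3]{ww13}}]\label{thm:ww}
Let the DMBC be strictly less-noisy and let $\RFB>0$.
\begin{enumerate}
\item If $\bR\in\textnormal{bd}(\CNo)\cap\textnormal{int}(\CEnh)$ has
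$R_1,R_2>0$, then $\bR\in\textnormal{int}(\CFB)$.
\item If $C_1>0$ and $\CNo\subsetneq\CEnh$, then $\CNo\subsetneq\CFB$.
\end{enumerate}
\end{Theorem}
\begin{proof}
See Section~\ref{sec:geometry}.
\end{proof}

\begin{Remark}
The condition $C_1>0$, i.e., that Receiver~1 can receive anything at all, is
left implicit in \cite{ww13}. It excludes only channels on which the
conclusion of Statement~2) is false. Indeed, under any feedback code the
output $Y_{i,t}$ depends on the messages and the past only through $X_t$, so
as in \cite{shannon56},
\[
I(M_i;Y_i^N)\le\sum_{t=1}^N I(X_t;Y_{i,t})\le NC_i.
\]
If $C_1=0$, Fano's inequality thus gives $\CFB=\{0\}\times[0,C_2]=\CNo$.
\end{Remark}

\begin{Example}
Let $X$ be binary, $Y_1=Z$, and $Y_2=X\oplus Z$, where $Z$ is a fair bit
independent of $X$. Then $C_1=C_2=0$, so Definition~\ref{def} holds vacuously
and $\CFB=\CNo=\{(0,0)\}$. Yet $(0,1)\in\CEnh$. Hence $C_1>0$ cannot be
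dropped.
\end{Example}

\begin{Remark}
Compression improves the size of the gain: the value of $\gamma$ in
\cite{ww13} can be larger than ours. Theorem~\ref{thm:ww} does not depend on
this value. We do not rederive the single-letter regions of
\cite[Theorems~1 and~2]{ww13}, which our proof bypasses.
\end{Remark}

\section{Proof of Theorem~\ref{thm:shrink}}\label{sec:scheme}
All decoding in the second phase uses the standard threshold test of Feinstein
and Shannon \cite{feinstein,shannon57}. We recall it with its proof
(Section~\ref{sub:test}) and then give the scheme (Section~\ref{sub:scheme}).

\subsection{Threshold test}\label{sub:test}
Let $\tau:=n^{2/3}$. For finite-valued random variables $(A,B,W)$, say that
$a^n$ \emph{matches} $b^n$ given $w^n$ if the product below is defined and
\begin{equation}\label{eq:match}
\prod_{t=1}^n\frac{P_{B|AW}(b_t|a_t,w_t)}{P_{B|W}(b_t|w_t)}
>2^{nI(A;B|W)-\tau}.
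\end{equation}
When $W$ is constant we omit it.

\begin{Lemma}\label{lem}
Let $(A^n,B^n,W^n)$ be i.i.d.\ $P_{ABW}$. Consider at most
$2^{nI(A;B|W)-2\tau}$ rival sequences, each of which has conditional law
$\prod_tP_{A|W}(\cdot|W_t)$ given $(B^n,W^n)$. Then, except with probability
$O(n^{-1/3})$, the sequence $A^n$ matches $B^n$ given $W^n$ and no rival does.
The implied constant depends only on $P_{ABW}$.
\end{Lemma}
\begin{proof}
For $A^n$, the logarithm of the product in \eqref{eq:match} is a sum of $n$
bounded i.i.d.\ terms of mean $I(A;B|W)$. By Chebyshev's inequality, $A^n$
fails to match with probability $O(n/\tau^2)=O(n^{-1/3})$.

For a rival, the product has mean~$1$, because
$\sum_aP_{A|W}(a|w)P_{B|AW}(b|a,w)=P_{B|W}(b|w)$. By Markov's inequality and
the union bound, some rival matches with probability at most $2^{-\tau}$.
\end{proof}

\subsection{Scheme achieving $(1-\gamma)\bR+\gamma\bE$}\label{sub:scheme}
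Choose $P_{UX}$ so that $\bR$ satisfies \eqref{eq:KM}. Since
$I(U;Y_1)\ge R_1>0$ and the channel is strictly less-noisy,
\[
\Gamma:=I(U;Y_2)-I(U;Y_1)>0.
\]
Choose $\gamma\in(0,1)$ so small that
\begin{equation}\label{eq:gamma}
\gamma\log|\set{Y}_1|\le\min\{\RFB,\,(1-\gamma)\Gamma\},
\end{equation}
and fix any $\bE=(E_1,E_2)\in\CEnh$.

Phase~1 has $k:=\lfloor\gamma N\rfloor$ channel uses, and Phase~2 has the
remaining $n:=N-k$. Receiver~1's outputs in Phase~1 form a string
$S\in\set{S}:=\set{Y}_1^k$. By \eqref{eq:gamma},
\begin{equation}\label{eq:S}
|\set{S}|\le2^{N\RFB}\quad\text{and}\quad|\set{S}|\le2^{n\Gamma}.
\end{equation}
We write $Y_1^n$ and $Y_2^n$ for the outputs in Phase~2.

\textit{1) Codebook generation:}
For Phase~1, take any sequence of length-$k$ no-feedback codes for the
enhanced channel whose rates tend to $\bE$ and whose error probability
vanishes. Such codes exist by the definition of $\CEnh$. Call their messages
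$M_1'$ and $M_2'$.

Phase~2 carries fresh messages $M_i''\in[K_i]$, where
\[
K_1:=\lfloor2^{nR_1-2\tau}\rfloor,\qquad K_2:=\lceil2^{nR_2-2\tau}\rceil,
\]
and $N$ is large enough that $K_1\ge1$. Independently for each
$(s,m_1)\in\set{S}\times[K_1]$, draw a cloud center $u^n(s,m_1)$ i.i.d.\
$P_U$. Draw its satellites $x^n(s,m_1,m_2)$, $m_2\in[K_2]$, conditionally
independently by passing it through the memoryless channel $P_{X|U}$. The
overall messages are $M_i:=(M_i',M_i'')$.

\textit{2) Transmitter:}
In Phase~1 it sends the enhanced-channel codeword for $(M_1',M_2')$. Having
received $S$, it sends $x^n(S,M_1'',M_2'')$ in Phase~2.

\textit{3) Receiver~1:}
It feeds back its outputs during Phase~1 and nothing afterwards. By
\eqref{eq:S}, this respects \eqref{eq:fb}. It obtains $M_1'$ by applying its
Phase-1 decoder to $S$. To obtain $M_1''$, it
\begin{itemize}
\item[(a)] finds the $m_1$ for which $u^n(S,m_1)$ matches $Y_1^n$.
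\end{itemize}

\textit{4) Receiver~2:}
It decodes Phase~2 first. It
\begin{itemize}
\item[(b)] finds the $(\hat s,\hat m_1)$ for which $u^n(\hat s,\hat m_1)$
matches $Y_2^n$;
\item[(c)] finds the $m_2$ for which $x^n(\hat s,\hat m_1,m_2)$ matches
$Y_2^n$ given $u^n(\hat s,\hat m_1)$, and takes it as $M_2''$.
\end{itemize}
It then obtains $M_2'$ by applying its Phase-1 decoder to $\hat s$ and its own
Phase-1 outputs. A search that has no unique answer returns a fixed default.

\textit{5) Analysis:}
The messages and the Phase-1 outputs are independent of the Phase-2 codebook.
Condition on them, so that $(S,M_1'',M_2'')$ is fixed. The transmitted cloud
center and satellite, together with $(Y_1^n,Y_2^n)$, are then i.i.d.\
$P_{UX}P_{Y_1Y_2|X}$. Given these four sequences, every other cloud center is
i.i.d.\ $P_U$, and every other satellite in the transmitted cloud is
distributed as the output of $P_{X|U}$ on its center. By \eqref{eq:KM} and
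\eqref{eq:S}, the numbers of rivals in the three searches satisfy
\begin{align*}
\text{(a)}&&K_1-1&\le2^{nI(U;Y_1)-2\tau},\\
\text{(b)}&&|\set{S}|K_1-1&\le2^{n\Gamma}\,2^{nI(U;Y_1)-2\tau}
=2^{nI(U;Y_2)-2\tau},\\
\text{(c)}&&K_2-1&\le2^{nI(X;Y_2|U)-2\tau}.
\end{align*}
Here (c) is analyzed in the transmitted cloud, which is the one it uses
whenever (b) succeeds. Apply Lemma~\ref{lem} with $(A,B)=(U,Y_1)$, with
$(A,B)=(U,Y_2)$, and with $(A,B,W)=(X,Y_2,U)$. All three searches succeed
except with probability $O(n^{-1/3})$, uniformly over the conditioning.

When they succeed, $M_1''$ and $M_2''$ are decoded correctly and $\hat s=S$.
Both Phase-1 decoders then have exactly the inputs that they would have on the
enhanced channel. The error probability, averaged over the codebook, is
therefore at most that of the Phase-1 code plus $O(n^{-1/3})$. Some fixed
codebook does at least as well as the average.

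Since $k/N\to\gamma$ and $\frac1n\log K_i\to R_i$, the rates tend to
$\gamma E_i+(1-\gamma)R_i$. By \eqref{eq:rates}, this proves
\eqref{eq:shrink}.\hfill$\square$

\section{Proof of Theorem~\ref{thm:ww}}\label{sec:geometry}
\textit{Statement 1):}
The region $\CNo$ is closed, so it contains $\bR$. The region $\CEnh$ contains
a disc of some radius $r>0$ around $\bR$. By \eqref{eq:shrink}, $\CFB$ contains
the disc of radius $\gamma r$ around $\bR$.

\textit{Statement 2):}
Ignoring the feedback shows that $\CNo\subseteq\CFB$. Pick
$\bE\in\CEnh\setminus\CNo$ and follow the segment from $(C_1,0)\in\CNo$ to
$\bE$. Since $\CNo$ is closed, the segment has a last point $\bR$ in $\CNo$.
As $\bR\ne\bE$ and $C_1>0$, we have $R_1>0$. By \eqref{eq:shrink}, the point
$(1-\gamma)\bR+\gamma\bE$ belongs to $\CFB$. It lies beyond $\bR$ on the
segment, and hence outside $\CNo$.\hfill$\square$

\section{Extension: Noisy Feedback}
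As in \cite[Section~VI]{ww13}, the feedback link may be noisy.
Theorems~\ref{thm:shrink} and~\ref{thm:ww} remain true if it is an independent
discrete memoryless channel of capacity $\RFB>0$, used once per forward
symbol, over which Receiver~1 may code.

Replace \eqref{eq:gamma} by
\[
\gamma\log|\set{Y}_1|<\tfrac{1-\gamma}{2}\min\{\RFB,\Gamma\},
\]
and let $n:=\lfloor(N-k)/2\rfloor$, leaving at most one channel use idle. Then
$|\set{S}|\le2^{n\rho}$ for some fixed $\rho<\min\{\RFB,\Gamma\}$ and all large
$N$. Between the two phases, insert $n$ channel uses in which further fresh
messages are sent with an independent copy of the Phase-2 code, with $S$
replaced by a fixed known string. The analysis above holds for every value of
$S$, so it covers this block too.

During this block, Receiver~1 sends $S$ to the transmitter with a
point-to-point code of vanishing maximal error probability, which exists
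because $\rho<\RFB$ \cite{feinstein}. In Phase~2 the transmitter uses its
estimate of $S$. Unless the estimate is wrong, the scheme behaves as if $S$ had
been delivered noiselessly. The error probability therefore still vanishes,
and the rates still tend to $(1-\gamma)\bR+\gamma\bE$.
Section~\ref{sec:geometry} applies unchanged.

\end{document}
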